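\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath}

\def\R{\mathbb R}
\def\C{\mathbb C}
\def\cH{\mathcal H}
\def\cK{\mathcal K}
\def\cM{\mathcal M}
\def\V{\mathcal V}
\def\Ri{\mathcal R}
\def\al{\alpha}
\def\be{\beta}
\def\la{\lambda}
\def\ph{\varphi}
\def\eps{\varepsilon}
\def\om{\omega}
\def\de{\partial}
\def\db{\bar\partial}
\def\Bx{\square}
\def\Bb{\overline{\square}}
\def\lan{\langle}
\def\ran{\rangle}
\def\half{\frac12}
\def\inv{^{-1}}
\def\tv{\tilde v}
\def\sloc{{\rm sloc}}
\def\tp{^{\mathsf T}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Singular vectors of $d$ on the Heisenberg group]
{Singular vectors of the exterior derivative and the Hodge Laplacian
on the Heisenberg group}
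\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
M\"uller, Peloso and Ricci proved that the space of $L^2$-forms on the
Heisenberg group $H_n$ is a finite orthogonal sum of subspaces on which the
Hodge Laplacian $\Delta$ is unitarily equivalent to explicit scalar operators.
They also proved that, for $1<p<\infty$,
\begin{itemize}
\item the decomposition persists in $L^p$;
\item the Riesz transform $d\Delta^{-\half}$ is $L^p$-bounded;
\item $m(\Delta)$ is $L^p$-bounded under a Mihlin--H\"ormander condition of
order $\rho>(2n+1)/2$.
\end{itemize}

We give a short proof of these results, in all degrees at once. In a suitable
orthonormal frame, $d$ is represented by two families of real $4\times4$
matrices. We write down their singular vectors, and all the estimates are read
off from the formulas. The extension to the Dirac operator and the optimality
of the condition on $\rho$ are included.
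\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Two natural problems arise for the Hodge Laplacian $\Delta=dd^*+d^*d$ of a
complete non-compact manifold. One is the $L^p$-boundedness of the Riesz
transform $d\Delta^{-\half}$, which is tied to the Hodge decomposition in $L^p$
\cite{Str}. The other is to find the amount of smoothness of $m$ that makes
$m(\Delta)$ bounded on $L^p$. Both are much harder for forms than for functions,
because $\Delta$ couples the components of a form.

For the Heisenberg group $H_n$, with its left- and $U(n)$-invariant Riemannian
metric, both problems were solved by M\"uller, Peloso and Ricci, in \cite{MPR1}
for $1$-forms and in the memoir \cite{MPR2} for forms of every degree. Let
$\Delta_k$ be the Laplacian on $k$-forms, $L$ the sublaplacian and $T$ the
central derivative. Their $L^2$-theory says that, for $0\le k\le 2n+1$:
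\begin{enumerate}
\item[(i)] $L^2\Lambda^k$ is the orthogonal sum of finitely many subspaces which
reduce $\Delta_k$;
\item[(ii)] each of them is the isometric image of a space of $L^2$-sections of
a $U(n)$-homogeneous bundle, on which $\Delta_k$ becomes an explicit function of
$L$ and $T$ acting componentwise.
\end{enumerate}
Their $L^p$-theory\footnote{After the introduction, $(p,q)$ is a bidegree and
the Lebesgue exponent is called $r$, except in headings.} says that, for
$1<p<\infty$:
\begin{enumerate}
\item[(a)] the isometries and the orthogonal projections are $L^p$-bounded, so
that $L^p\Lambda^k$ decomposes in the same way;
\item[(b)] $d\Delta_k^{-\half}$ is $L^p$-bounded;
\item[(c)] $m(\Delta_k)$ and $m(d+d^*)$ are $L^p$-bounded if $m$ satisfies a
Mihlin--H\"ormander condition of order $\rho>(2n+1)/2$, and this threshold
cannot be lowered.
\end{enumerate}

The purpose of this paper is to give a simpler proof of all these statements.
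The $L^2$-theory is Theorem \ref{main2}, parts (a) and (b) are Theorem
\ref{mainr}, and (c) is proved in Section \ref{appl}. The $L^p$-estimates rest
on two results about scalar functions, which \cite{MPR2} uses as well: the
multiplier theorem of M\"uller, Ricci and Stein \cite{MRS}, and the boundedness
of the Riesz transforms of $L$ \cite{F}.

In \cite{MPR2}, as far as we know the only treatment of the $L^p$-theory for
general $k$, the Laplacian is first diagonalized by unbounded intertwining
operators. These are made unitary by computing their polar decompositions. The
resulting expressions are estimated in a three-parameter scale of symbol
classes, within an induction on $k$ that also involves the Riesz transforms. We
normalize first, and then diagonalize $d$ in place of $\Delta$. This removes the
polar decompositions, the scale of symbol classes and that induction.

Several ingredients come from earlier work. The generating spaces $W^{p,q}$,
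their combination with the Lefschetz decomposition, and the list of scalar
operators are those of \cite{MPR2}. The idea of deducing (c) from \cite{MRS} by
a change of variables is from \cite{MPR1}. Eigenvalues of $\Delta_k$ in the
irreducible representations were calculated by Lott \cite{Lo} for $n=1$ and by
Schubert \cite{Sch} for general $n$; see \cite{BFI} for the heat kernel. On
compact Sasakian manifolds, Kitaoka \cite{K} uses Rumin's K\"ahler identities
\cite{Ru} to arrange primitive forms in groups of four, like those of our Lemma
\ref{prim}. In the same setting Habib, Richardson and Wolak \cite{HRW} obtain
four eigenforms of a given even degree from an eigenfunction; this corresponds
to $p=q=0$ below. What we add is the explicit singular value decomposition of
Section \ref{svd}, and the observation that the $L^p$-theory follows from it
almost without computation.

\medskip
\noindent{\it Outline of the argument.}
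\medskip

Let $h$ be a horizontal $(p,q)$-form with $\de^*h=\db^*h=0$. Applying $\de$,
$\db$ and the exterior multiplications by $\theta$ and $d\theta$ to $h$, one
obtains a subcomplex of the de Rham complex with at most four generators in each
degree. In Section \ref{frames} we choose them orthonormal. Then $d$ is given
alternately by matrices $A_j$ and $B_j$ of rank two, whose entries are constant
multiples of $1$, $-iT$, $\Bx^{\half}$ and $\Bb{}^{\half}$.

Up to a signed permutation of its rows, $A_j$ is antisymmetric, so its two
singular values coincide. The singular vectors of $B_j$ have entries which are
monomials in two auxiliary functions $\ph,\psi$. This gives
$$
d=\sum_\nu U'_\nu\sqrt{\mu_\nu}\,U_\nu^*\ ,\qquad
d\Delta^{-\half}=\sum_\nu U'_\nu U_\nu^*\ ,
$$
with isometries $U_\nu,U_\nu'$ and scalar operators $\mu_\nu$.

The functions entering these formulas are built from positive quantities by sums,
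products and powers, with no subtraction. The Marcinkiewicz derivatives of such a
function are dominated by the function itself. The components of a unit vector
are bounded by $1$, so they are Marcinkiewicz multipliers. This gives (a), and
(b) follows from the second formula above.

\section{Forms on $H_n$ and the basic identities}\label{prelim}

Our normalizations agree with \cite{MPR2}. On $H_n=\C^n\times\R$ the
left-invariant vector fields
$$
Z_j=\sqrt2\Big(\de_{z_j}-\frac i4\bar z_j\de_t\Big)\ ,\qquad \bar Z_j\ ,\qquad
T=\de_t
$$
are orthonormal, with dual basis $\zeta_j,\bar\zeta_j,\theta$. A form is
identified with its coefficients in the basis of exterior products of these. An
operator on functions acts on forms coefficientwise, and is then called
\emph{scalar}. Examples are
$$
L=-\sum_j(Z_j\bar Z_j+\bar Z_jZ_j)\ ,\qquad \la=-iT\ .
$$
The Laplacian $\Delta$ and the Dirac operator $D=d+d^*$ are essentially
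self-adjoint on test forms \cite{Ch}, and so they are self-adjoint on their
maximal domains.

A form is \emph{horizontal} if it does not contain $\theta$. Horizontal forms are
graded by the bidegree $(p,q)$ in $\zeta,\bar\zeta$. In order to obtain real
matrices we put $\eta=i\theta$, and define on horizontal forms
$$
\de=\sum_j\zeta_j\wedge Z_j\ ,\quad \db=\sum_j\bar\zeta_j\wedge\bar Z_j\ ,\quad
d_H=\de+\db\ ,\quad E=d\eta\wedge{}=\sum_j\zeta_j\wedge\bar\zeta_j\wedge{}\ .
$$
For horizontal $\om_1,\om_2$,
\begin{equation}\label{d}
d(\om_1+\eta\wedge\om_2)=d_H\om_1+E\om_2+\eta\wedge(\la\om_1-d_H\om_2)\ .
\end{equation}

The relation $[Z_j,\bar Z_j]=-\la$ and the anticommutation rules for exterior
and interior products give the following standard identities on $(p,q)$-forms
(cf. \cite[Section 2]{MPR1}):
\begin{gather}
\de^2=\db^2=0\ ,\qquad \de^*\db+\db\de^*=0\ ,\qquad \de\db+\db\de=-\la E\ ,
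\label{anti}\\
[E,\de]=[E,\db]=0\ ,\quad [E^*,\de]=-\db^*\ ,\quad [E^*,\db]=\de^*\ ,\quad
[E^*,E]=n-p-q\ ,\label{kahler}\\
\begin{aligned}
\Bx&:=\de\de^*+\de^*\de=\tfrac12\big(L-(n-2p)\la\big)\ ,\\
\Bb&:=\db\db^*+\db^*\db=\tfrac12\big(L+(n-2q)\la\big)\ .
\end{aligned}\label{box}
\end{gather}

A horizontal form $\om$ is \emph{primitive} if $E^*\om=0$. If its degree is
$n-M$, the last identity in \eqref{kahler} gives by induction
\begin{equation}\label{lef}
E^*E^{j+1}\om=(j+1)(M-j)E^j\om\ .
\end{equation}
Hence $\om=0$ if $M<0$, and $E^{M+1}\om=0$ otherwise. It also follows that, for
primitive $\om,\om'$, the forms $E^j\om$ and $E^{j'}\om'$ are orthogonal if
$j\ne j'$ or if $\om\perp\om'$.

The joint spectral measure of $(\la,L)$ is carried by the half-lines
$\xi=(n+2\ell)|\la|$, $\la\ne0$, $\ell=0,1,\dots$, where $\xi$ is the variable
corresponding to $L$. The group Fourier transform shows that
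\begin{equation}\label{shift}
f(\la,L)Z_j=Z_jf(\la,L-2\la)\ ,\qquad f(\la,L)\bar Z_j=\bar Z_jf(\la,L+2\la)\ .
\end{equation}

Complex conjugation commutes with $d$ and $L$, changes the sign of $\la$ and
interchanges $p$ and $q$. It will therefore be enough to work where $\la>0$. For
$\delta>0$, let $\cK_\delta$ be the space of $L^2$-forms $\om_1+\eta\wedge\om_2$
such that the $(p,q)$-components of $\om_1$ and $\om_2$ have joint spectrum in
$$
\delta\le\la\le\delta\inv\ ,\qquad \xi+2(p-q)\la\le\delta\inv\ .
$$
By \eqref{shift}, the operators $\de,\db,E,d$, their formal adjoints, and the
locally bounded functions of $(\la,L)$ all map $\cK_\delta$ boundedly into itself.
\emph{The computations of Section \ref{frames} take place in a fixed
$\cK_\delta$}, so that they raise no question of domains.

\section{An orthonormal frame adapted to $\de$ and $\db$}\label{frames}

\subsection{The primitive generators}

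We set
$$
W^{p,q}=\{h\in L^2\Lambda^{p,q}:\de^*h=\db^*h=0\}\ ,\qquad
\Xi^{p,q}=W^{p,q}\cap(\ker\Bx)^\perp\cap(\ker\Bb)^\perp\ .
$$
By \eqref{shift}, these closed subspaces are invariant under bounded functions of
$(\la,L)$. Given $(p,q)$, we write $N=n-p-q$, and denote by $a,b$ the scalar
operators $\Bx,\Bb$ in \eqref{box}. We put $\al=a^{\half}$ and $\be=b^{\half}$.
Then
$$
b=a+N\la\ ,
$$
and $a=(\ell+p)\la$ on the $\ell$-th half-line with $\la>0$. If $N\ge1$, then
$\be$ is invertible on $\cK_\delta$, and there $\Xi^{p,q}$ is the orthogonal
complement of $\ker\al$ in $W^{p,q}$. We define $\al\inv$ to be $0$ on $\ker\al$.
For $N\ge1$ we also introduce, using \eqref{anti},
\begin{equation}\label{kappa}
\kappa=\db\de-N\inv Ea=-\de\db-N\inv Eb\ .
\end{equation}

\begin{lemma}\label{prim}
For $h\in W^{p,q}$, the forms $h$, $\de h$, $\db h$ and, if $N\ge1$, $\kappa h$
are primitive, and
$$
\|\de h\|=\|\al h\|\ ,\qquad \|\db h\|=\|\be h\|\ ,\qquad
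\|\kappa h\|^2=(1-N\inv)\|\al\be h\|^2\ .
$$
Forms of two different kinds among these four are orthogonal, also when they come
from different generators $h\in W^{p,q}$, $h'\in W^{p',q'}$.
\end{lemma}

\begin{proof}
The adjoint of the last identity in \eqref{anti} gives $E^*h=0$. Then $\de h$ and
$\db h$ are primitive by \eqref{kahler}. Moreover,
$$
\de^*\de h=ah\ ,\qquad \db^*\db h=bh\ ,\qquad \db^*\de h=\de^*\db h=0\ ,
$$
which gives the first two norms. Since $E^*\db\de h=\de^*\de h=ah$ and
$E^*Eah=Nah$, the form $\kappa h$ is primitive. By \eqref{shift},
$\|\db\de h\|^2=\lan\Bb\de h,\de h\ran=\lan a(b-\la)h,h\ran$. Subtracting
$\|N\inv Eah\|^2=N\inv\|ah\|^2$, and using $a+N\la=b$, we get the third norm.

Finally, $h$ is orthogonal to the ranges of $\de$, $\db$ and $E$; the form
$\de h$ is orthogonal to the ranges of $\db$ and $E$; and $\db h$ is orthogonal to
those of $\de$ and $E$. In view of \eqref{kappa}, this covers all pairs.
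\end{proof}

In particular, $W^{p,q}=\{0\}$ if $N<0$. If $N=0$, then $\de h=\db h=0$, so that
\begin{equation}\label{N=0}
ah=bh=0\ ,\qquad dh=\eta\wedge\la h\qquad(h\in W^{p,q},\ N=0)\ .
\end{equation}

For $N\ge1$ and $0\le j\le N$, let
$$
s_j=\sqrt{j/N}\ ,\qquad c_j=\sqrt{1-j/N}\ ,\qquad g_j=Ns_jc_j=\sqrt{j(N-j)}\ .
$$
We define operators on $W^{p,q}$ by
$$
u_0=I\ ,\qquad v_0=\de\al\inv\ ,\qquad \tv_0=\db\be\inv\ ,\qquad
w_1=c_1\inv\kappa\,\al\inv\be\inv\ ,
$$
where $v_0,\tv_0$ occur only if $N\ge1$, and $w_1$ only if $N\ge2$. By repeated
application of $E$ we then define
$$
u_j\quad(0\le j\le N)\ ,\qquad v_j,\ \tv_j\quad(0\le j\le N-1)\ ,\qquad
w_j\quad(1\le j\le N-1)\ ,
$$
according to the rules
\begin{equation}\label{E}
\begin{aligned}
Eu_j&=Ns_{j+1}c_j\,u_{j+1}\ ,&\qquad Ew_j&=Ns_jc_{j+1}\,w_{j+1}\ ,\\
Ev_{j-1}&=g_j\,v_j\ ,& E\tv_{j-1}&=g_j\,\tv_j\ .
\end{aligned}
\end{equation}
An operator whose index is outside the stated range is understood to be $0$. By
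\eqref{lef}, the first line of \eqref{E} then holds for $0\le j\le N-1$ and the
second for $0\le j\le N$.

\begin{prop}\label{frame}
The operators $u_j,\tv_j$ are isometric on $W^{p,q}$. The operators $v_j,w_j$ are
isometric on $\Xi^{p,q}$ and vanish on $W^{p,q}\cap\ker\al$. As $p,q,j$ vary, the
ranges of all these operators form an orthogonal decomposition of the space of
horizontal forms in $\cK_\delta$. For $N\ge1$ and $0\le j\le N$,
\begin{equation}\label{dH}
d_H(u_j,w_j)=(v_j,\tv_j)X_j\ ,\qquad d_H(v_{j-1},\tv_{j-1})=(u_j,w_j)Y_j\ ,
\end{equation}
where
$$
X_j=\begin{pmatrix}c_j\al&-s_j\be\\ c_j\be&-s_j\al\end{pmatrix},\qquad
Y_j=\begin{pmatrix}s_j\al&-s_j\be\\ c_j\be&-c_j\al\end{pmatrix}.
$$
\end{prop}

In \eqref{dH} the entries of $X_j$ and $Y_j$ stand on the right, that is, they are
applied to the generator $h$ first.

\begin{proof}
The isometry and orthogonality statements follow from Lemma \ref{prim} and
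\eqref{lef}. By \eqref{kappa}, we have $d_H\kappa=-N\inv E(\de b+\db a)$. Together
with $\kappa=c_1w_1\al\be$ and $N\inv Eu_0=s_1u_1$, this gives
\begin{align*}
d_Hu_0&=v_0\al+\tv_0\be\ ,& d_Hw_1&=-s_1(v_1\be+\tv_1\al)\ ,\\
d_Hv_0&=s_1u_1\al+c_1w_1\be\ ,& d_H\tv_0&=-s_1u_1\be-c_1w_1\al\ .
\end{align*}
Since $E$ commutes with $d_H$, applying \eqref{E} to each of these identities
raises the indices by one and produces \eqref{dH}. The cases of \eqref{dH} in
which $d_H$ is applied to a zero operator hold because $s_0=0$ and
$w_0=v_N=\tv_N=0$.

Each range has pure bidegree. So by \eqref{dH} and \eqref{N=0} the sum of the
ranges is invariant under $\de$ and under $\db$. Its orthogonal complement is then
bigraded and invariant under $\de^*$ and $\db^*$. A nonzero element of lowest
degree and pure bidegree in this complement would belong to some $W^{p,q}$, which
is the range of $u_0$. Hence the complement is trivial.
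\end{proof}

\subsection{The action of $d$}

For $N\ge1$ and $0\le j\le N$, consider the rows of operators
\begin{equation}\label{F}
\begin{aligned}
F_{2j}&=(u_j,\ w_j,\ \eta\wedge v_{j-1},\ \eta\wedge\tv_{j-1})\ ,\\
F_{2j+1}&=(v_j,\ \tv_j,\ \eta\wedge u_j,\ \eta\wedge w_j)\ .
\end{aligned}
\end{equation}
The operator $F_i$ maps $(W^{p,q})^4$ into forms of degree $p+q+i$. By \eqref{d},
\eqref{E} and \eqref{dH},
\begin{equation}\label{dF}
dF_{2j}=F_{2j+1}A_j\quad(0\le j\le N)\ ,\qquad
dF_{2j+1}=F_{2j+2}B_j\quad(0\le j\le N-1)\ ,
\end{equation}
where, with $G_j=N\,{\rm diag}(s_{j+1}c_j,\,s_jc_{j+1})$,
$$
A_j=\begin{pmatrix}X_j&g_jI\\ \la I&-Y_j\end{pmatrix},\qquad
B_j=\begin{pmatrix}Y_{j+1}&G_j\\ \la I&-X_j\end{pmatrix}.
$$

\section{Singular vectors of $A_j$ and $B_j$}\label{svd}

In this section $N\ge1$, and $(\al,\la)$ is a point of
$\Omega=[0,\infty)\times(0,\infty)$. We put
\begin{equation}\label{xy}
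\be=\sqrt{\al^2+N\la}\ ,\qquad x=\al^2+\be^2+\la^2\ ,\qquad
y=\frac{x}{\sqrt{x+N^2/4}+N/2}\ .
\end{equation}
Thus $y$ is the positive root of $y(y+N)=x$.

Since $\be^2-\al^2=N\la$, we have $X_jY_j=-\la g_jI$ and $Y_{j+1}X_j=-\la G_j$.
Therefore
$$
A_j=\frac1\la\begin{pmatrix}X_j\\ \la I\end{pmatrix}
\begin{pmatrix}\la I&-Y_j\end{pmatrix},\qquad
B_j=\frac1\la\begin{pmatrix}Y_{j+1}\\ \la I\end{pmatrix}
\begin{pmatrix}\la I&-X_j\end{pmatrix}.
$$
So both matrices have rank $2$, and
\begin{equation}\label{complex}
B_jA_j=0\ ,\qquad A_{j+1}B_j=0\ .
\end{equation}
We abbreviate $s=s_j$, $c=c_j$, $s'=s_{j+1}$, $c'=c_{j+1}$. The notation
$e\sim z$ means that $e$ is the unit column vector $z/|z|$.

\subsection{The case of $A_j$}

Let $J(z_1,z_2,z_3,z_4)=(z_4,-z_3,z_2,-z_1)$, so that $J$ is orthogonal and
$J^2=-I$. For $0\le j\le N$ define
\begin{equation}\label{e12}
\begin{gathered}
\mu_j^1=\mu_j^2=x+j(N-j)=(y+j)(y+N-j)\ ,\\
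e^1_j\sim(\la,\ 0,\ -s\al,\ s\be)\ ,\qquad
f^1_j=(\mu_j^1)^{-\half}A_je_j^1\ ,\qquad e^2_j=Jf^1_j\ ,\qquad f^2_j=Je^1_j\ .
\end{gathered}
\end{equation}

\begin{lemma}\label{A}
The vectors $e_j^1,e_j^2$ are an orthonormal basis of the range of $A_j\tp$, the
vectors $f_j^1,f_j^2$ are an orthonormal basis of the range of $A_j$, and
$A_je_j^\eps=\sqrt{\mu_j^\eps}\,f_j^\eps$ for $\eps=1,2$.
\end{lemma}

\begin{proof}
The matrix
$$
JA_j=\begin{pmatrix}0&\la&-c\be&c\al\\ -\la&0&s\al&-s\be\\
c\be&-s\al&0&g_j\\ -c\al&s\be&-g_j&0\end{pmatrix}
$$
is antisymmetric of rank $2$, and the squares of its entries above the diagonal
add up to $\mu_j^1$. Hence $(\mu_j^1)^{-\half}JA_j$ is a rotation by a right angle
in the plane spanned by the rows of $A_j$. The vector $e_j^1$ is proportional to a
row. The rotation sends it to $e_j^2$, and sends $e_j^2$ to $-e_j^1$. Applying
$J\inv=-J$ gives the lemma.
\end{proof}

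For later use we note that, by direct multiplication,
\begin{equation}\label{f1}
f_j^1\sim\big(c\al(\la-j),\ c\be(\la+j),\ \la^2+s^2(\al^2+\be^2),\
2sc\al\be\big)\ .
\end{equation}

\subsection{The case of $B_j$}

Set
\begin{equation}\label{phipsi}
\ph=\frac{\sqrt2\,\al}{y+N+\la}\ ,\qquad \psi=\frac{\sqrt2\,\be}{y+\la}\ .
\end{equation}
For $0\le j\le N-1$ define
$$
\mu_j^+=(y+j+1)(y+N-j)\ ,\qquad \mu_j^-=(y+j)(y+N-1-j)\ ,
$$
and
\begin{equation}\label{epm}
\begin{aligned}
e_j^+&\sim(-\ph\psi,\ 1,\ -\sqrt2c\psi,\ \sqrt2s\ph)\ ,\quad&
f_j^+&\sim(-\sqrt2s'\psi,\ -\sqrt2c'\ph,\ \ph\psi,\ 1)\ ,\\
e_j^-&\sim(1,\ -\ph\psi,\ -\sqrt2c\ph,\ \sqrt2s\psi)\ ,&
f_j^-&\sim(\sqrt2s'\ph,\ \sqrt2c'\psi,\ 1,\ \ph\psi)\ .
\end{aligned}
\end{equation}

\begin{lemma}\label{B}
The vectors $e_j^\pm$ are an orthonormal basis of the range of $B_j\tp$, the
vectors $f_j^\pm$ are an orthonormal basis of the range of $B_j$, and
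$B_je_j^\pm=\sqrt{\mu_j^\pm}\,f_j^\pm$.
\end{lemma}

\begin{proof}
Orthogonality follows from $c^2+s^2=c'^2+s'^2=1$. The equation $y(y+N)=x$ can be
written as $2\al^2=(y-\la)(y+N+\la)$, and also as $2\be^2=(y+\la)(y+N-\la)$. Hence
\begin{equation}\label{rel}
\begin{aligned}
\sqrt2\,\al&=\ph\,(y+N+\la)\ ,&\qquad \sqrt2\,\al\ph&=y-\la\ ,\\
\sqrt2\,\be&=\psi\,(y+\la)\ ,& \sqrt2\,\be\psi&=y+N-\la\ .
\end{aligned}
\end{equation}
It follows that, for every real $t$,
\begin{equation}\label{rel2}
\begin{aligned}
\al\ph\psi+\be&=\sqrt2\,\psi y\ ,\quad&
\sqrt2\big(t\al\psi+(1-t)\be\ph\big)&=\ph\psi(y+\la+Nt)\ ,\\
\be\ph\psi+\al&=\sqrt2\,\ph(y+N)\ ,\quad&
\sqrt2\big(t\be\psi+(1-t)\al\ph\big)&=y-\la+Nt\ .
\end{aligned}
\end{equation}
Let $\mathbf e^\pm,\mathbf f^\pm$ be the unnormalized vectors in \eqref{epm}. Using
\eqref{rel2} with $t=c^2$ and with $t=s'^2$, we find
\begin{align*}
B_j\mathbf e^+&=\begin{pmatrix}
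-s'(\al\ph\psi+\be)-\sqrt2(N-j)s'\psi\\
-c'(\be\ph\psi+\al)+\sqrt2\,jc'\ph\\
-\la\ph\psi+\sqrt2(c^2\al\psi+s^2\be\ph)\\
\la+\sqrt2(c^2\be\psi+s^2\al\ph)\end{pmatrix}=(y+N-j)\,\mathbf f^+\ ,\\
B_j\tp\mathbf f^+&=\begin{pmatrix}
\la\ph\psi-\sqrt2(s'^2\al\psi+c'^2\be\ph)\\
\la+\sqrt2(s'^2\be\psi+c'^2\al\ph)\\
-c(\al\ph\psi+\be)-\sqrt2(j+1)c\psi\\
s(\be\ph\psi+\al)-\sqrt2(N-1-j)s\ph\end{pmatrix}=(y+j+1)\,\mathbf e^+\ .
\end{align*}

This computation used only \eqref{rel}. For $\al>0$, the system \eqref{rel} is
invariant under the substitution $(y,\ph,\psi)\mapsto(-N-y,-1/\ph,-1/\psi)$, which
turns $\mathbf e^+$ into $-\mathbf e^-/(\ph\psi)$ and $\mathbf f^+$ into
$\mathbf f^-/(\ph\psi)$. Therefore
$$
B_j\mathbf e^-=(y+j)\,\mathbf f^-\ ,\qquad
B_j\tp\mathbf f^-=(y+N-1-j)\,\mathbf e^-\ ,
$$
and by continuity this also holds for $\al=0$. Finally, if
$B_j\mathbf e=\sigma\mathbf f$ and $B_j\tp\mathbf f=\sigma'\mathbf e$ with
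$\sigma,\sigma'>0$, then $\sigma|\mathbf f|^2=\sigma'|\mathbf e|^2$, so the
corresponding singular value is $\sqrt{\sigma\sigma'}$.
\end{proof}

\section{Decomposition of $L^2\Lambda^k$}\label{L2}

For $p+q\le n$, and for both signs of $\la$, we now regard $x$ and $y$ as the
positive injective scalar operators
$$
x=\Bx+\Bb+\la^2=L-T^2+i(q-p)T\ ,\qquad y=\sqrt{x+N^2/4}-N/2
$$
on $(p,q)$-forms. Let $\nu=(p,q,j,\eps)$ run over the finite set described in
Table \ref{table}, which also defines a degree $k_\nu$, a Hilbert space $\cH_\nu$
and a scalar operator $\mu_\nu$. Expanding the products shows that $\mu_\nu$ is
the function $\mu_j^\eps$ of Section \ref{svd}.

\begin{table}[ht]
\renewcommand{\arraystretch}{1.4}
\small
\begin{tabular}{|c|c|c|c|c|}
\hline
$\eps$& range of $j$&$k_\nu$&$\cH_\nu$&$\mu_\nu$\\
\hline
$1$&$0\le j\le N$&$p+q+2j$&$W^{p,q}$&$x+j(N-j)$\\
$2$&$1\le j\le N-1$&$p+q+2j$&$\Xi^{p,q}$&$x+j(N-j)$\\
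$+$&$0\le j\le N-1$&$p+q+2j+1$&$W^{p,q}$&$x+j(N-1-j)+\frac N2+\sqrt{x+N^2/4}$\\
$-$&$0\le j\le N-1$&$p+q+2j+1$&$\Xi^{p,q}$&$x+j(N-1-j)+\frac N2-\sqrt{x+N^2/4}$\\
\hline
\end{tabular}
\medskip
\caption{The indices $\nu=(p,q,j,\eps)$, with $N=n-p-q\ge0$}\label{table}
\end{table}

\begin{thm}\label{main2}
There are left-invariant, $U(n)$-equivariant isometries
$$
U_\nu:\cH_\nu\to L^2\Lambda^{k_\nu}\ ,\qquad
U'_\nu:\cH_\nu\to L^2\Lambda^{k_\nu+1}\ ,
$$
with ranges $\V_\nu$ and $\V'_\nu$, which have the following properties.
\begin{enumerate}
\item[\rm(i)] For $0\le k\le 2n+1$ we have the orthogonal decomposition
$$
L^2\Lambda^k=\bigoplus_{k_\nu=k}\V_\nu\ \oplus\bigoplus_{k_\nu=k-1}\V'_\nu\ .
$$
The forms in $\V_\nu$ are $d^*$-closed, and those in $\V'_\nu$ are $d$-closed.
\item[\rm(ii)] With equality of domains,
$$
\Delta=\sum_\nu\big(U_\nu\mu_\nu U_\nu^*+U'_\nu\mu_\nu U_\nu'^*\big)\ ,\qquad
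D=\sum_\nu\big(U'_\nu\sqrt{\mu_\nu}\,U_\nu^*+U_\nu\sqrt{\mu_\nu}\,U_\nu'^*\big)\ .
$$
In particular $\Delta$ is injective, its domain splits along the decomposition in
{\rm(i)}, and its restrictions to $\V_\nu$ and $\V_\nu'$ are unitarily equivalent
to $\mu_\nu$ on $\cH_\nu$.
\item[\rm(iii)] The Riesz transform $R=d\Delta^{-\half}$ equals
$\sum_\nu U'_\nu U_\nu^*$. In particular, $\V'_\nu=R\V_\nu$.
\end{enumerate}
\end{thm}

\begin{proof}
We first work in $\cK_\delta$. If $N=0$, we put $U_\nu h=h$ and
$U'_\nu h=\eta\wedge h$. If $N\ge1$, we regard the vectors of Section \ref{svd} as
columns of scalar operators, and put
\begin{equation}\label{U}
U_\nu=F_ie_j^\eps\ ,\qquad U'_\nu=F_{i+1}f_j^\eps\ ,\qquad i=k_\nu-p-q\ .
\end{equation}

By Proposition \ref{frame}, $F_i^*F_i$ is a diagonal matrix whose entries are
functions of $(\al,\la)$ with values $0$ and $1$. Call a coordinate \emph{idle}
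where the entry is $0$. From \eqref{F} we see that a coordinate is idle exactly in
the following cases:
$$
\begin{array}{c|ccc}
&\al=0&j=0&j=N\\ \hline
F_{2j}&2,3&2,3,4&2\\
F_{2j+1}&1,4&4&1,2,4
\end{array}
$$
Compare this with \eqref{e12}, \eqref{f1} and \eqref{epm}, noting that $\ph=0$
when $\al=0$.
\begin{itemize}
\item[--] The vectors $e_j^1,f_j^1,e_j^+,f_j^+$ always vanish in the idle
coordinates.
\item[--] The vectors $e_j^-,f_j^-$ vanish in the idle coordinates if $\al>0$, and
are supported in them if $\al=0$.
\item[--] The vectors $e_j^2=Jf_j^1$ and $f_j^2=Je_j^1$ are supported in the idle
coordinates if $\al=0$ or $j\in\{0,N\}$. Otherwise no coordinate is idle.
\end{itemize}
Hence $U_\nu$ and $U_\nu'$ are isometric on $\cH_\nu$ and vanish on its orthogonal
complement in $W^{p,q}$. The values $j=0,N$ contribute nothing when $\eps=2$.

By Lemmas \ref{A} and \ref{B} and by \eqref{complex}, each of the families
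$$
\{e_j^1,e_j^2,f_{j-1}^+,f_{j-1}^-\}\quad(1\le j\le N)\ ,\qquad
\{f_j^1,f_j^2,e_j^+,e_j^-\}\quad(0\le j\le N-1)
$$
is an orthonormal basis of $\R^4$. They split the ranges of $F_{2j}$ and
$F_{2j+1}$, respectively, into orthogonal pieces. The remaining rows $F_0$ and
$F_{2N+1}$ have a single coordinate which is not idle, spanned by $e_0^1$ and by
$f_N^1$. Proposition \ref{frame} now shows that $\cK_\delta$ is the orthogonal sum
of the ranges of all the $U_\nu$ and $U_\nu'$.

From \eqref{dF}, the two lemmas and \eqref{N=0} we get
$dU_\nu=U_\nu'\sqrt{\mu_\nu}$. Then $dU_\nu'=0$, because $d^2=0$. So on
$\cK_\delta$
\begin{equation}\label{dsvd}
d=\sum_\nu U'_\nu\sqrt{\mu_\nu}\,U_\nu^*\ ,\qquad
d^*=\sum_\nu U_\nu\sqrt{\mu_\nu}\,U_\nu'^*\ .
\end{equation}

The definitions do not depend on $\delta$, so $U_\nu$ and $U_\nu'$ extend by
continuity to the part of $\cH_\nu$ where $\la>0$. On the part where $\la<0$, we
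define them as the complex conjugates of the operators with index $(q,p,j,\eps)$.
Conjugation respects Table \ref{table}, so \eqref{dsvd} holds on the dense space
$\cK$ spanned by all the $\cK_\delta$ and their conjugates. This proves (i) and
(iii). Invariance and equivariance are inherited from $\de,\db,\eta,E,\la$ and $L$.

The right-hand sides in (ii) are self-adjoint and have $\cK$ as a core. By
\eqref{dsvd} they agree on $\cK$ with the self-adjoint operators $\Delta$ and $D$.
Hence they are equal to them.
\end{proof}

\begin{remark}\label{compare}
For $k\le n$, the $d^*$-closed summands in \cite[Theorem 8.1]{MPR2} are
$$
\V_0^{p,q}=\V_{(p,q,0,1)}\ ,\quad \V_{1,\ell}^{p,q,\pm}=\V_{(p,q,\ell,\pm)}\ ,\quad
\V_{2,\ell}^{p,q}=\V_{(p,q,\ell+1,1)}\oplus\V_{(p,q,\ell+1,2)}\ .
$$
Indeed, both constructions take the $d^*$-closed forms of a given degree generated
by $W^{p,q}$, and split them according to the values of $\Delta$. The remaining
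summands are the images of these under $R$. For $k>n$, the summands in \cite{MPR2}
are obtained by applying the Hodge star, which commutes with $\Delta$ and is an
isometry in every Lebesgue space. So Theorems \ref{main2} and \ref{mainr} apply to
them too.
\end{remark}

\begin{remark}
The spaces $\cH_\nu$ are nontrivial, except when $N=0$ and $pq\ne0$. The exception
follows from \eqref{N=0}. For the rest, take a function $f\ne0$ in $\cK_\delta$
with $Z_1f=\dots=Z_nf=0$. Then
$f\bar\zeta_1\wedge\dots\wedge\bar\zeta_n\in W^{0,n}$, and its conjugate is in
$W^{n,0}$. If $N\ge1$, the form
$$
h=\de^*\big(f\,\zeta_1\wedge\dots\wedge\zeta_{p+1}\wedge\bar\zeta_{p+2}\wedge\dots
\wedge\bar\zeta_{p+q+1}\big)
$$
is nonzero, and $\db^*h=0$ by the adjoint of \eqref{anti}. Since
$\Bx h=(p+1)\la h$, it belongs to $\Xi^{p,q}$.
\end{remark}

\section{$L^p$-multipliers}\label{mult}

\subsection{The scalar theorems}

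Let $f$ be a function on $(0,\infty)$ or on $(0,\infty)^2$, and fix a nonzero
smooth cut-off function $\chi_0$ with compact support in the same domain. We set
$$
\|f\|_{\rho,\sloc}=\sup_t\|f(t\,\cdot)\chi_0\|_{H^\rho}\ ,
$$
where each variable is dilated independently. In logarithmic coordinates, this is
equivalent to the supremum of the $H^\rho$-norms over unit cubes. It is therefore
preserved, up to constants, by two operations in these coordinates: multiplication
by a bounded function with bounded derivatives, and composition with a
diffeomorphism which, together with its inverse, has bounded derivatives of all
positive orders.

In this section all the scalar operators are restricted to $\la>0$, that is, their
multipliers are extended by $0$ to $\la<0$. We call an operator \emph{admissible}
if it is bounded in $L^r$ for every $1<r<\infty$. Adjoints of admissible operators
are admissible.

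\begin{thm}[\cite{MRS}]\label{MRS}
Let $f$ be a function on $(0,\infty)^2$ with $\|f\|_{\rho,\sloc}<\infty$ for some
$\rho>n+\half$. Then $f(\la,L)$ is admissible, and its norm on $L^r$ is at most
$C_{r,\rho}\|f\|_{\rho,\sloc}$.
\end{thm}

The theorem in \cite{MRS}, as quoted in \cite[Theorem 9.2]{MPR2}, needs less: it
uses the Sobolev norm with Fourier weight
$(1+|\xi'|)^{\rho_1}(1+|\la'|+|\xi'|)^{\rho_2}$, where $\rho_1>n$ and
$\rho_2>\half$. That norm is dominated by the norm of $H^{\rho_1+\rho_2}$.

\begin{thm}[\cite{F}]\label{Fol}
The operators $Z_jL^{-\half}$ and $\bar Z_jL^{-\half}$ are admissible.
\end{thm}

We transfer Theorem \ref{MRS} to the variables $(\al,\la)$.

\begin{lemma}\label{transfer}
Let $f$ be a function on $\Omega$ and let $\rho>n+\half$. If the restriction of $f$
to $\al>0$ and the function $f(0,\cdot)$ have finite norms
$\|\cdot\|_{\rho,\sloc}$, then the operator $f(\al,\la)$ is admissible, with a
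bound given by these norms.
\end{lemma}

\begin{proof}
Write $a=\half(\xi-(n-2p)\la)$. On the spectrum, $\xi\ge\la$ and $a/\la$ is a
nonnegative integer. Let $\chi$ be smooth, equal to $0$ on $(-\infty,\half]$ and
to $1$ on $[1,\infty)$. Then our operator has the multiplier
$$
\chi(\xi/\la)\Big[\chi(a/\la)f(\sqrt a,\la)+\big(1-\chi(a/\la)\big)f(0,\la)\Big]\ .
$$
The cut-off factors have bounded derivatives in $(\log\la,\log\xi)$. In the region
where $\xi>\la/4$ and $a>\la/4$, the quantities $a$ and $\xi$ are comparable,
because $|\xi-2a|\le n\la$. So there the change of variables
$(\log\la,\log\xi)\mapsto(\log\la,\log\sqrt a)$ and its inverse have bounded
derivatives of all positive orders, and Theorem \ref{MRS} applies.
\end{proof}

\subsection{Regular functions}

We call a smooth function $f$ on $\Omega$ \emph{regular} if
$$
\big|(\al\de_\al)^l(\la\de_\la)^{l'}f\big|\le C_{l,l'}|f|\qquad(l,l'\ge0)\ .
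$$
Constants, $\al$ and $\la$ are regular. By the rules of differentiation, so are
products of regular functions, sums of nonnegative ones, and real powers of
strictly positive ones. It is then evident from \eqref{xy} and \eqref{phipsi} that
$\be$, $x$, $y$, $\ph$, $\psi$ and the $\mu_j^\eps$ are regular.

Let $\cM$ be the algebra of smooth functions on $\Omega$ for which all the
derivatives $(\al\de_\al)^l(\la\de_\la)^{l'}f$, $l,l'\ge0$, are bounded. It
contains the bounded regular functions. By Lemma \ref{transfer}, its elements
define admissible operators.

\begin{lemma}\label{vectors}
The components of all the vectors $e_j^\eps$ and $f_j^\eps$ belong to $\cM$.
\end{lemma}

\begin{proof}
If a nowhere vanishing vector $z$ has regular components, then $|z|\inv$ is
regular. So the components of $z/|z|$ are regular and bounded by $1$. This applies
to $e_j^1$, $e_j^\pm$ and $f_j^\pm$. The entries of $(\mu_j^1)^{-\half}A_j$ are
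also regular and bounded by $1$. The claim for $f_j^1$, $e_j^2$ and $f_j^2$ now
follows from \eqref{e12}.
\end{proof}

\section{The decomposition in $L^p$ and the Riesz transforms}\label{Lr}

We extend $U_\nu$ and $U_\nu'$ by $0$ to the orthogonal complement of $\cH_\nu$ in
$L^2\Lambda^{p,q}$. We denote by ${}^r\V_\nu$ and ${}^r\V'_\nu$ the closures of
$\V_\nu\cap L^r$ and $\V'_\nu\cap L^r$ in $L^r$.

\begin{thm}\label{mainr}
Let $1<r<\infty$ and $0\le k\le 2n+1$.
\begin{enumerate}
\item[\rm(i)] The operators $U_\nu$, $U'_\nu$ and their adjoints are bounded in
$L^r$.
\item[\rm(ii)] The orthogonal projections onto $\V_\nu$ and $\V'_\nu$ extend to
bounded projections onto ${}^r\V_\nu$ and ${}^r\V'_\nu$, and we have the direct
sum decomposition
$$
L^r\Lambda^k=\bigoplus_{k_\nu=k}{}^r\V_\nu\ \oplus
\bigoplus_{k_\nu=k-1}{}^r\V'_\nu\ .
$$
\item[\rm(iii)] The Riesz transform $d\Delta_k^{-\half}$ is bounded from
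$L^r\Lambda^k$ to $L^r\Lambda^{k+1}$, and it maps ${}^r\V_\nu$ isomorphically onto
${}^r\V'_\nu$ when $k_\nu=k$.
\end{enumerate}
\end{thm}

\begin{proof}
The spectral projection onto $\la>0$ is admissible. By conjugation, it suffices to
prove (i) on its range.

Let $N\ge1$. On the spectrum, $\la/\xi$ takes values in a compact set in which
$1/n$ is isolated. The ratios $a/\xi$ and $b/\xi$ are affine functions of
$\la/\xi$ which are positive on this set, except that $a/\xi$ may vanish at $1/n$.
Hence $L^{\half}\al\inv$ and $L^{\half}\be\inv$ are of the form $\chi(\la L\inv)$
with $\chi\in C_c^\infty(\R)$. By Theorems \ref{MRS} and \ref{Fol}, the operators
$$
\Ri=\de\al\inv\ ,\qquad \bar\Ri=\db\be\inv
$$
are admissible on horizontal forms of any bidegree. We have $v_0=\Ri$ and
$\tv_0=\bar\Ri$. For $N\ge2$, \eqref{kappa} and \eqref{shift} give
$$
c_1w_1=\bar\Ri\,\Ri\,\frac{(\al^2+(N-1)\la)^{\half}}{\be}
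-\frac1NE\,\frac\al\be\ ,
$$
where the two fractions involving $\al$ are bounded and regular. So all of
$u_j,v_j,\tv_j,w_j$ are restrictions to $W^{p,q}$ of admissible operators on
$(p,q)$-forms.

Let $\Pi^{p,q}$ be the orthogonal projection onto $W^{p,q}$. By Proposition
\ref{frame}, $I-\Pi^{p,q}$ is a finite sum of terms $S\Pi^{p',q'}S^*$, where $S$
is one of the operators $u_j,v_j,\tv_j,w_j$ associated with a bidegree $(p',q')$
such that $p'+q'<p+q$. By induction on $p+q$, every $\Pi^{p,q}$ is admissible.

By \eqref{U}, the extended operators are $U_\nu=F_ie_j^\eps\,\Pi^{p,q}$ and
$U_\nu'=F_{i+1}f_j^\eps\,\Pi^{p,q}$ if $N\ge1$. They are $\Pi^{p,q}$ and
$\eta\wedge\Pi^{p,q}$ if $N=0$. So (i) follows from Lemma \ref{vectors}.

The projections $U_\nu U_\nu^*$ and $U'_\nu U_\nu'^*$ are then admissible. They
add up to the identity and annihilate each other on $L^2\cap L^r$, hence on $L^r$.
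Their ranges on $L^2\cap L^r$ are $\V_\nu\cap L^r$ and $\V'_\nu\cap L^r$. This
proves (ii). Part (iii) follows from (i) and the formula
$R=\sum_\nu U'_\nu U_\nu^*$, the inverse on ${}^r\V'_\nu$ being $U_\nu U_\nu'^*$.
\end{proof}

\begin{remark}
In the arXiv version of \cite{MPR2}, the Riesz transforms are approached through
the operator $(L-T^2)^{\half}\Delta_k^{-\half}$. That step needs a modification in
the middle degree. For $N=1$ we have $\mu_0^-=y^2$, which is comparable to $x^2$
for small $x$, so this operator is unbounded on $L^2\Lambda^n$. The proof above
needs no lower bound for $\mu_\nu$.
\end{remark}

\section{Applications}\label{appl}

\subsection{Multipliers of $\Delta_k$ and of the Dirac operator}

\begin{thm}\label{mh}
Let $m$ be a function on $(0,\infty)$ with $\|m\|_{\rho,\sloc}<\infty$ for some
$\rho>(2n+1)/2$. Then, for $0\le k\le2n+1$ and $1<r<\infty$,
\begin{equation}\label{mhest}
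\|m(\Delta_k)\|_{L^r\Lambda^k\to L^r\Lambda^k}\le C_{r,\rho}\|m\|_{\rho,\sloc}\ .
\end{equation}
\end{thm}

\begin{proof}
By Theorems \ref{main2} and \ref{mainr}, it is enough to bound the scalar operators
$m(\mu_\nu)$ on $\cH_\nu$, and we may assume $\la>0$. If $N=0$, then
$\mu_\nu=\la^2$ on $\cH_\nu$, and Theorem \ref{MRS} applies directly. If $N\ge1$,
then $\mu_\nu=(y+l)(y+l')$ for some integers $l,l'\ge0$. We write
$$
\mu_\nu=C_0+\sigma\ ,\qquad C_0=ll'\ ,\qquad \sigma=y(y+l+l')\ .
$$

We first check that $\tilde m=m(C_0+\cdot)$ satisfies
$\|\tilde m\|_{\rho,\sloc}\lesssim\|m\|_{\rho,\sloc}$. Take $\chi_0$ supported in
$[\half,4]$. For $t\ge C_0$, the function $\tilde m(t\,\cdot)$ is a translate of
$m(t\,\cdot)$ by at most $1$, and the bound is clear. For $t<C_0$, only the values
of $m$ on $[C_0,5C_0]$ matter. There $m$ agrees with some $m_0\in H^\rho(\R)$ of
norm $\lesssim\|m\|_{\rho,\sloc}$. Separating low and high frequencies, we get
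$$
\|m_0(C_0+t\,\cdot)\chi_0\|_{H^\rho}\lesssim\|m_0\|_\infty
+t^{\rho-\half}\|m_0\|_{H^\rho}\lesssim\|m\|_{\rho,\sloc}\ .
$$

Since $\sigma$ is regular and positive, $\log\sigma$ has bounded derivatives of all
positive orders in $(\log\al,\log\la)$. Let $V=\half\al\de_\al+\la\de_\la$. From
$x=2\al^2+N\la+\la^2$ we get $Vx\ge x$, and therefore
$$
Vy=\frac{Vx}{2y+N}\ge\frac y2\ ,\qquad V\log\sigma\ge\half\ .
$$
As $V(\la/\al^2)=0$, the map
$(\log\al,\log\la)\mapsto\big(\log\sigma,\log(\la/\al^2)\big)$ is a diffeomorphism
of $\R^2$ which, together with its inverse, has bounded derivatives of all positive
orders. The same is true of $\log\la\mapsto\log\sigma$ on $\al=0$, where
$V=\la\de_\la$. Hence $m(\mu_\nu)=\tilde m(\sigma)$ satisfies the hypotheses of
Lemma \ref{transfer}, with norms $\lesssim\|m\|_{\rho,\sloc}$.
\end{proof}

\begin{cor}
Let $m$ be a function on $\R\setminus\{0\}$ such that
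$\|m(\pm\,\cdot)\|_{\rho,\sloc}<\infty$ for both signs and some $\rho>(2n+1)/2$.
Then $m(D)$ is bounded in $L^r$ for $1<r<\infty$, with a bound given by these two
norms.
\end{cor}

\begin{proof}
By Theorem \ref{main2}\,(ii),
$$
m(D)=\half\sum_\nu\sum_\pm(U_\nu\pm U'_\nu)\,m(\pm\sqrt{\mu_\nu})\,
(U_\nu\pm U'_\nu)^*\ .
$$
The substitution $t\mapsto\sqrt t$ is linear in the logarithmic coordinate. So the
proof of Theorem \ref{mh} bounds the middle factors.
\end{proof}

\subsection{Closed forms in $L^p$}

Theorem \ref{mainr}\,(ii) refines the Hodge decomposition, in the following sense.

\begin{cor}
For $1<r<\infty$, the space $\bigoplus_{k_\nu=k-1}{}^r\V'_\nu$ coincides with the
space of $d$-closed forms in $L^r\Lambda^k$, and with the $L^r$-closure of
$d(C_c^\infty\Lambda^{k-1})$. The same holds for $\bigoplus_{k_\nu=k}{}^r\V_\nu$
and $d^*$.
\end{cor}

\begin{proof}
By Theorem \ref{main2}\,(i), the first space contains the third and is contained in
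the second. Now let $\om\in L^r\Lambda^k$ be closed. Cartan's formula gives
$T\om=d(T\lrcorner\,\om)$. Take $\chi\in C_c^\infty(\R)$ equal to $1$ near $0$, and
put $\chi_\delta(\la)=\chi(\delta\la)-\chi(\la/\delta)$. Both $\chi_\delta(\la)$
and $T\inv\chi_\delta(\la)$ are convolutions in $t$ with integrable kernels, and
$\chi_\delta(\la)\om\to\om$ in $L^r$ as $\delta\to0$. Moreover
$\chi_\delta(\la)\om$ is the differential of the $L^r$-form
$T\inv\chi_\delta(\la)(T\lrcorner\,\om)$. Cutting off this form and mollifying it
shows that $\om$ belongs to the third space. For $d^*$ the first two inclusions are
obtained in the same way, and the last one follows by applying the Hodge star.
\end{proof}

\subsection{Optimality of the order of smoothness}

The last argument is the usual transplantation to Euclidean space, cf. \cite{KST}
and the introduction of \cite{MPR1}.

\begin{prop}
Let $0<\rho<(2n+1)/2$ and $0\le k\le 2n+1$. Then \eqref{mhest} fails for $r$ close
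to $1$.
\end{prop}

\begin{proof}
Let $S_\tau\om(z,t)=\om(z/\tau,t/\tau)$, acting on coefficients, and let
$\Delta^\tau=\tau^2S_\tau\inv\Delta_kS_\tau$. The operator $\Delta_k$ differs from
$L-T^2$ by left-invariant terms of order at most one. Hence, on test forms,
$\Delta^\tau$ converges as $\tau\to0$ to the Laplacian $\Delta^0$ of $\R^{2n+1}$,
acting coefficientwise. Test forms are a common core, so
$m(\Delta^\tau)\to m(\Delta^0)$ strongly in $L^2$ for bounded continuous $m$
\cite[Theorems VIII.20 and VIII.25]{RS}. The norm $\|m\|_{\rho,\sloc}$ is invariant
under dilations. So \eqref{mhest} would imply that $m(\Delta^0)$ is bounded in
$L^r$ for every such $m$ with $\|m\|_{\rho,\sloc}<\infty$.

Take $m(\xi)=(1-\xi)_+^\gamma$ for $\xi\ge0$, with
$\max\{0,\rho-\half\}<\gamma<n$. Then $\|m\|_{\rho,\sloc}<\infty$. But this
Bochner--Riesz operator is unbounded on $L^r(\R^{2n+1})$ for
$r\le(2n+1)/(n+1+\gamma)$, because its kernel is not in $L^r$
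\cite[Chapter IX]{St}.
\end{proof}

\end{document}
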